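# A Flavour-Independent Bound on Charming Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a triplet of Dirac dark matter particles coupled to right-handed up-type quarks through a coloured scalar. The leading contact interactions with protons and neutrons can be cancelled simultaneously by a choice of flavour structure. The magnetic moment cannot: for every complex coupling matrix it is bounded below in terms of the annihilation cross section. Combining this with the LZ limit, we find $m_\chi>1.5$ TeV, $m_\phi>6.4$ TeV and a coupling above 2.3, provided the lightest flavour is the most strongly coupled and the mediator does not coannihilate. These bounds also hold for asymmetric or subdominant dark matter. For flavour mass splittings of at least 15%, a coupling above 2.2 is needed whatever the ordering.

## 1 Introduction

A thermal relic must annihilate efficiently, yet direct searches require it to scatter very rarely. Giving dark matter (DM) a flavour index is a popular way to reconcile the two, since annihilation can involve any quark while nuclei contain mostly the first generation. Dark Minimal Flavour Violation (DMFV) [1] does this with a general $3\times3$ coupling matrix.

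For couplings to right-handed up-type quarks, Blanke and Kast [2] showed that tree-level and $Z$-penguin amplitudes can cancel in xenon, an example of xenophobic DM [3]. Jubb, Kirk and Lenz [4] scanned the model with real couplings. Their credible regions, which depend on the priors, begin at a few hundred GeV for up and charm DM and at 1 TeV for top DM. A later LHC study [5] found a thermal benchmark with $m_\chi=200$ GeV still viable. The recent surveys [6, 7] apply their methods to Majorana DM or to other fermion representations.

More is known when DM couples to a single flavour. The loop-induced photon couplings were studied in [8, 9]. Ibarra and Wild [9], whose work is the closest to ours, found that the magnetic moment dominates scattering at large mass for heavy-quark couplings. Updated single-flavour limits are given in [10, 11]. These limits do not carry over to a general coupling matrix, because the flavours interfere. Limits on electromagnetic moments that allow for interference among the moments were obtained in [12].

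Our aim is a bound that holds at every point in flavour space, with no scan and no priors. It has three ingredients:

- **Relic Density (Section 2):** an inequality for the couplings that allows for flavour coannihilation, the top mass and a DM asymmetry.
- **Direct Detection (Section 3):** a lower limit on the scattering rate that no interference can remove.
- **The LZ limit (Appendix B):** an analytic conversion of the published result [13] into a bound on this rate.

They are combined in Section 4. Part of the gain over [2, 4, 5] comes from newer data. The new result is that no choice of mixing angles, phases, asymmetry or DM fraction can undo that gain. Flavour, indirect and collider constraints can only exclude further points, and we do not need them.

### 1.1 The DMFV Model

Three Dirac singlets $\chi_i$ couple to a colour-triplet scalar $\phi$ of charge $2/3$ through

$$
\mathcal L\supset-\lambda_{qi}\,\bar u_{R,q}\,\chi_i\,\phi+\text{h.c.},\qquad q=u,c,t. \tag{1}
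$$

We work in the mass basis with $m_1\le m_2\le m_3$, and $\lambda$ is an arbitrary complex matrix. We write $m=m_1$, $M=m_\phi$, $\Delta_i=m_i/m-1$ and

$$
D_i^2=\sum_q|\lambda_{qi}|^2,\qquad r=\frac{m^2}{M^2},\qquad \tau=\frac{m_t^2}{M^2},\qquad S=\frac{M^2+m^2-m_t^2}{m}, \tag{2}
$$

with $m_t=173$ GeV. The $D_i$ are the $D_{ii}$ of [4], labelled by mass, and $D_{\max}$ is the largest of them.

We make three assumptions throughout.

1. The model is renormalisable, and each amplitude is computed at its leading order.
2. The dark sector freezes out from equilibrium in the standard cosmology, with its flavours in chemical equilibrium. It forms a fraction $\omega\le1$ of the DM, both globally and locally, and may carry an asymmetry.
3. The masses satisfy $m\ge100$ GeV, $M\ge500$ GeV, $M\ge1.2\,m$ and $M^2\ge m_3^2+m_t^2$. As is standard for $M\ge1.2\,m$ [9], we neglect the thermal population of $\phi$.

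## 2 Relic Density

### 2.1 Relic Density with Coannihilations

Let $Y_\pm$ be the number densities of dark particles and antiparticles, summed over flavours and divided by the entropy density $\mathsf s$. They obey [14]

$$
\dot Y_\pm=-\mathsf s\,\langle\sigma v\rangle_{\rm eff}\,(Y_+Y_--Y_{\rm eq}^2),\qquad
\langle\sigma v\rangle_{\rm eff}=\sum_{ij}f_if_j\langle\sigma_{ij}v\rangle. \tag{3}
$$

The equilibrium fractions $f_i$ sum to one and satisfy $f_i\le(1+\Delta_i)^{3/2}e^{-x\Delta_i}$, where $x=m/T$.

Since $Y_{\rm eq}$ decreases with time, $Y_+Y_-$ never falls below $Y_{\rm eq}^2$. Also $4Y_+Y_-\le Y^2$, where $Y=Y_++Y_-$. For any asymmetry it follows that

$$
Y\ge2Y_{\rm eq},\qquad \frac{d}{dt}\frac1Y\le\frac{\mathsf s}{2}\langle\sigma v\rangle_{\rm eff}. \tag{4}
$$

Integrating from any temperature $T_1=m/x_1$ to the present gives

$$
\frac1{Y_0}-\frac1{2Y_{\rm eq}(x_1)}\le\sqrt{\frac{\pi g_*}{45}}\,\frac{M_{\rm pl}\,m}{2x_1}\,\bar\sigma,\qquad
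\bar\sigma\equiv\frac1{T_1}\int_0^{T_1}\langle\sigma v\rangle_{\rm eff}\,dT. \tag{5}
$$

We use $g_*=106.75$, which overestimates the depletion. Counting only $\chi_1$ gives $2Y_{\rm eq}\ge5.42\times10^{-3}x^{3/2}e^{-x}$, while $\Omega_{\rm DM}h^2=0.12$ gives $Y_0=4.37\times10^{-10}\,\omega\ {\rm GeV}/m$.

We choose $x_1=25+\ln(m/{\rm TeV})$, which is 22.7 at $m=100$ GeV. Then $Y_0/2Y_{\rm eq}(x_1)\le0.054$, and

$$
\omega\,\bar\sigma\ge3.24\times10^{-9}\ {\rm GeV}^{-2}\;\frac{x_1}{25}. \tag{6}
$$

In Appendix A we bound the cross sections from above, keeping all quark masses. To first order in $1/x$,

$$
\langle\sigma v\rangle_{\rm eff}\le\frac{3}{32\pi S^2}\Big(1+\frac1{2x}\Big)\Big[\sum_if_i\Big(1+\frac{\Delta_i}2\Big)^2D_i^2\Big]^2. \tag{7}
$$

No mixing angle or phase appears. If $D_{\rm eff}$ is any number for which $\bar\sigma\le1.05\times3D_{\rm eff}^4/(32\pi S^2)$, then (6) becomes

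$$
\frac{\sqrt\omega\,D_{\rm eff}^2}{S}\ge a\sqrt{\frac{x_1}{25}},\qquad a=0.321\ {\rm TeV}^{-1}. \tag{8}
$$

### 2.2 The Role of the Mass Splitting

We evaluate $D_{\rm eff}$ in two cases.

**Case I: $D_1=D_{\max}$, with any splittings.** For each heavy flavour,

$$
f_i\,(\Delta_i+\Delta_i^2/4)\le\Delta_ie^{-(x-2)\Delta_i}\le\frac{0.368}{x-2}.
$$

The square bracket in (7) is therefore at most $D_1^2(1+0.81/x)$. The average of $x^{-n}$ over $0<T<T_1$ is $x_1^{-n}/(n+1)$, so $(1+0.81/x)^2(1+1/2x)$ averages to less than 1.05. We may take

$$
D_{\rm eff}=D_1. \tag{9}
$$

This is the ordering generated radiatively. The wave-function renormalisation of $\chi_L$ gives $16\pi^2\,dm_i/d\ln\mu=\tfrac32D_i^2m_i$. If the masses are equal at a high scale, the most strongly coupled flavour is thus the lightest at low scales. The formula displayed in [4] has the opposite sign; we use the sign only to motivate Case I.

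**Case II: $\Delta_{2,3}\ge0.15$, with any couplings.** This includes the large-splitting benchmark of [4]. Each heavy flavour now has $f_i(1+\Delta_i/2)^2\le1.43\,e^{-0.15x}$, and

$$
\frac1{T_1}\int_0^{T_1}e^{-0.3x}\,dT\le\frac{e^{-0.3x_1}}{1+0.3x_1}.
$$

The triangle inequality for the root mean square of the bracket in (7) then allows

$$
D_{\rm eff}^2=D_1^2+\epsilon D_{\max}^2, \tag{10}
$$

with $\epsilon=0.034$ for $m\ge100$ GeV and $\epsilon=0.024$ for $m\ge1$ TeV.

## 3 Direct Detection Constraints

### 3.1 A Blind Spot for Every Target

We first show why the usual contact terms cannot give a flavour-independent bound. In this subsection only, we take $m,m_t\ll M$ and keep the leading logarithms $L_q=\ln(M^2/m_q^2)$, with $m_u$ replaced by 1 GeV. The operator mixing involved is that of [15].

Let $w_q=|\lambda_{q1}|^2/D_1^2$ and $J^\mu=\bar\chi_1\gamma^\mu\chi_1$. Exchange of $\phi$ gives the interaction $C_qJ^\mu\bar q_R\gamma_\mu q_R$, with $C_q=-w_qD_1^2/4M^2$. We treat $J$ as a background field.

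The vector current of $q$ couples to $V=\tfrac12C_qJ-\tfrac23eA$, and vacuum polarisation adds $-\tfrac14(L_q/4\pi^2)V_{\mu\nu}V^{\mu\nu}$ to the Lagrangian. Eliminating the photon gives a proton coupling $-e^2C_qL_q/12\pi^2$. This is screening, so it has the opposite sign to the tree-level term.

The top loop also adds a mass term $(3m_t^2L_t/16\pi^2)(C_tJ-gZ/2c_W)^2$. Eliminating the $Z$ gives a neutron coupling $-zC_t/2$, where $z=3m_t^2L_t/(8\pi^2v_H^2)$ and $v_H=246$ GeV.

In units of $D_1^2/8M^2$, the vector couplings to nucleons are therefore

$$
f_p=-2w_u+\frac{2\alpha}{3\pi}\sum_qw_qL_q-(1-4s_W^2)\,z\,w_t,\qquad f_n=-w_u+z\,w_t. \tag{11}
$$

Both loop terms agree with the large-$M$ limit of eqs. (12), (15) and (16) of [9]. The relative sign of the photon and tree terms differs from that stated in [16]. Our bounds in Section 4 do not depend on it.

With $w_u+w_c+w_t=1$, both couplings vanish at

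$$
w_u=z\,w_t,\qquad
w_t=\frac{L_c}{\dfrac{3\pi}{2\alpha}(3-4s_W^2)\,z+(1+z)L_c-L_t-zL_u}. \tag{12}
$$

For $M=2$ TeV this is $(w_u,w_c,w_t)\simeq(0.01,\,0.88,\,0.11)$, a mostly charm-flavoured state. The cancellation in [2] needs a particular proton-to-neutron ratio, whereas (12) works for all nuclei at once. The running that strengthens the single-flavour limits in [4] thus allows the leading contact interaction to disappear altogether.

### 3.2 The Magnetic Moment

Define $\mu_\chi$ by $\mathcal L\supset\tfrac12\mu_\chi\bar\chi_1\sigma^{\mu\nu}\chi_1F_{\mu\nu}$. The one-loop result is eq. (11) of [9]. Written as a Feynman-parameter integral and summed over flavours, it reads

$$
|\mu_\chi|=\frac{e\,m}{16\pi^2}\sum_q|\lambda_{q1}|^2I_q,\qquad
I_q=\int_0^1\frac{y(1-y)\,dy}{(1-y)M^2+y\,m_q^2-y(1-y)m^2}. \tag{13}
$$

The three quarks have the same charge and the coupling is purely right-handed, so all terms have the same sign. Since $I_q\ge I_t>0$,

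$$
|\mu_\chi|\ge\frac{e}{32\pi^2}\,\frac{D_1^2}{S}\,G,\qquad G\equiv2(M^2+m^2-m_t^2)\,I_t. \tag{14}
$$

The combination $D_1^2/S$ is the one that controls annihilation. By Appendix A, the s-wave cross section for $\chi_1\bar\chi_1$ is at most $\sigma_0=3D_1^4/(32\pi S^2)$. Hence, for every $\lambda$,

$$
\mu_\chi^2\ge\frac{\alpha}{24\pi^2}\,G^2\,\sigma_0. \tag{15}
$$

We need lower bounds on $G$. With $\rho=(1-y)/(1-y+\tau y)\le1$,

$$
M^2I_t=\sum_{n\ge0}r^n\int_0^1(y\rho)^{n+1}dy,\qquad
\zeta\equiv2\int_0^1y\rho\,dy=\frac{1-\tau^2+2\tau\ln\tau}{(1-\tau)^3}.
$$

Every term in the series is positive. Using $\rho^{n+1}\ge1-(n+1)(1-\rho)$ and $y^{n+1}\le y$, twice the $n$th integral is at least $2/(n+2)-(n+1)(1-\zeta)$. Also $1+r-\tau\ge(1+r)(1-\tau)$. Therefore

$$
G\ge(1+r)\,p(r),\qquad p(r)=(1-\tau)\Big[\zeta+\big(2\zeta-\tfrac43\big)r+\big(3\zeta-\tfrac52\big)r^2\Big], \tag{16}
$$

where either of the last two terms may be dropped. The coefficients improve as $M$ grows.

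Table 1 lists the resulting bounds, valid for all $0<r<1$. The functions minimised in the last two columns are log-convex in $\ln r$, so each has a single minimum. In the last row these minima lie at $r\simeq0.16$ and $r\simeq0.26$.

| $M\ge$ | $p(r)\ge$ | $G^2\ge$ | $G^2M/m\ge$ | $G^2S/m\ge$ |
|---|---|---|---|---|
| 0.5 TeV | $0.616$ | 0.379 | 1.16 | 2.2 |
| 1 TeV | $0.838+0.383r+0.09r^2$ | 0.70 | 2.71 | 6.5 |
| 2 TeV | $0.940+0.558r+0.34r^2$ | 0.88 | 3.62 | 9.36 |
| 5 TeV | $0.986+0.640r+0.46r^2$ | 0.97 | 4.07 | 10.76 |

*Table 1: Bounds from (16), using $M/m=r^{-1/2}$ and $S/m\ge(1-\tau)(1+r)/r$.*

### 3.3 The Irreducible Rate

Consider elastic scattering at speed $v$ from a nucleus of mass $m_A$, charge $Z$ and form factor $F$. Let $E$ be the recoil energy and $\mathbf q$ the momentum transfer. Let $\mathbf v_\perp$ be the part of the velocity orthogonal to $\mathbf q$, so that $v_\perp^2=v^2-v_{\min}^2$. We normalise the amplitude by $d\sigma/dE=m_A\langle|\mathcal T|^2\rangle/2\pi v^2$.

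The most general amplitude is

$$
\mathcal T=t_0+t_1\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf q}+t_2\,\boldsymbol\sigma\!\cdot\!\hat{\mathbf v}_\perp+t_3\,\boldsymbol\sigma\!\cdot\!(\hat{\mathbf q}\times\hat{\mathbf v}_\perp)+\mathcal T', \tag{17}
$$

where $\boldsymbol\sigma$ acts on the DM spin and $\mathcal T'$ is traceless in the nuclear spin. The five terms are orthogonal under the spin average, so $\langle|\mathcal T|^2\rangle\ge|t_3|^2$.

Coherent scalar and vector interactions contribute to $t_0$, whether they come from tree, box, penguin, Higgs or gluon diagrams. The anapole moment and the axial DM current contribute to $t_2$ and $\mathcal T'$. The magnetic moment moving through the nuclear Coulomb field gives $|t_3|=Ze|\mu_\chi F|\,v_\perp/q$.

Contact terms enter $t_3$ only through relativistic corrections of size $t_0\,qv_\perp/2m$, which have no photon pole. Even for a pure tree-level up coupling, their relative size is less than $4\times10^3q^2/m^2$. This is below 1% for $q\le0.12$ GeV and $m\ge100$ GeV. To this accuracy, for both $\chi_1$ and $\bar\chi_1$,

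$$
\frac{d\sigma}{dE}\ge\frac{\alpha\,\mu_\chi^2Z^2F^2}{E}\Big(1-\frac{v_{\min}^2}{v^2}\Big). \tag{18}
$$

The right-hand side is the first term in eq. (20) of [9].

Appendix B compares (18) with the LZ limit. With $\hat m=\max(m/{\rm TeV},\,1/2)$, the result is

$$
\sqrt\omega\,|\mu_\chi|\le2.43\times10^{-7}\ {\rm GeV}^{-1}\sqrt{\hat m}. \tag{19}
$$

By (14), this implies

$$
\frac{\sqrt\omega\,D_1^2}{S}\le\frac{b\sqrt{\hat m}}{G},\qquad b=0.254\ {\rm TeV}^{-1}. \tag{20}
$$

## 4 Results

Equations (8) and (20) bound the couplings from opposite sides. In each case they give an inequality of the form $\hat m\ge cG^2$. Once $cG^2>1/2$, we know that $\hat m=m/{\rm TeV}$. The last three columns of Table 1, multiplied by $c$, are then lower bounds on $m$, $M$ and $S$ in TeV. A better bound on $M$ lets us move down the table.

**Case I.** Here $D_{\rm eff}=D_1$ and $\omega$ cancels, as is familiar for subdominant relics [17]. We obtain

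$$
\hat m\ge cG^2,\qquad c=\frac{a^2}{b^2}\,\frac{x_1}{25}\ge1.44. \tag{21}
$$

1. The first row of Table 1 gives $\hat m>0.54$, and hence $M>1.6$ TeV.
2. The second row gives $m>1$ TeV. Thus $x_1>25$, $c>1.59$ and $M>4.3$ TeV.
3. The third row gives $M>5.7$ TeV.
4. The fourth row gives $m>1.54$ TeV, $M>6.47$ TeV and $S>17.1$ TeV.

Finally, (8) with $\omega\le1$ gives $D_1^2\ge aS$. For any mixing angles, phases, splittings, asymmetry and DM fraction, we conclude that

$$
\boxed{m_\chi>1.5\ {\rm TeV},\qquad m_\phi>6.4\ {\rm TeV},\qquad D_1^2>5.4.} \tag{22}
$$

In particular, the thermal 200 GeV benchmark of [5] is excluded, and retuning its angles cannot save it.

**Case II.** We take $M\ge1$ TeV and suppose that $D_{\max}^2\le5$. Equations (8), (10) and (20) give $\hat m\ge cG^2$ with

$$
c=\frac1{b^2}\Big(a\sqrt{\frac{x_1}{25}}-\frac{5\epsilon}{S}\Big)^2. \tag{23}
$$

1. Initially $a\sqrt{x_1/25}\ge0.305\ {\rm TeV}^{-1}$ and $S\ge2\sqrt{M^2-m_t^2}\ge1.969$ TeV. The bracket is positive and $c\ge0.74$.
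2. The second row gives $\hat m>0.51$ and $M>2$ TeV.
3. The third row gives $S>6.9$ TeV, so $c>1.21$. Using it again gives $m>1$ TeV and $S>11.3$ TeV.
4. Now $x_1>25$ and $\epsilon=0.024$, so $c>1.49$ and $M>5$ TeV.
5. The fourth row gives $S>16.0$ TeV.

Equations (8) and (10) then require $D_{\max}^2\ge aS/1.024>5$, which contradicts the supposition. For splittings of at least 15% and any ordering of the couplings, therefore,

$$
\boxed{D_{\max}^2>5.} \tag{24}
$$

**Regarding accuracy.** We have kept several digits so that the arithmetic can be checked. The physical accuracy is that of a leading-order calculation and an event-counting recast, which we expect to be a few tens of percent.

Several steps are conservative. We omit scattering from nuclear spins, and (6) corresponds to $3.8\times10^{-26}\,{\rm cm^3/s}$. The usual value for a symmetric Dirac relic is $4.4\times10^{-26}\,{\rm cm^3/s}$ [9], which would raise the masses in (22) to about 1.8 and 7.5 TeV. All minima in Table 1 lie at $M>1.7\,m$, where the neglected mediator population is below $10^{-6}$ of the total.

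### 4.1 Special Scenarios

1. **Three stable flavours.** Suppose the masses are degenerate and the flavours survive in equal numbers. The irreducible rate is then proportional to $\tfrac13\sum D_i^4\ge(\tfrac13\sum D_i^2)^2$, while $D_{\rm eff}^2=\tfrac13\sum D_i^2$. Thus (22) holds for any ordering, with $D_1^2$ replaced by $\tfrac13{\rm tr}\,\lambda^\dagger\lambda$.

2. **Perturbativity at high scales.** At one loop,
$$
16\pi^2\frac{d\lambda}{d\ln\mu}=\Big[2\lambda\lambda^\dagger+{\rm tr}\,\lambda^\dagger\lambda+Y_u^\dagger Y_u-4g_s^2-\tfrac43g'^2\Big]\lambda .
$$
Above 1 TeV, the largest eigenvalue $X\ge D_{\max}^2$ of $\lambda^\dagger\lambda$ therefore obeys $8\pi^2\,dX/d\ln\mu\ge X(3X-4.7)$. For $X(M)>5$ it diverges at a scale $\Lambda$ with
$$
\ln\frac\Lambda M<\frac{8\pi^2}{4.7}\ln\frac{15}{10.3}\simeq6.3 .
$$
In both cases every surviving point has a one-loop Landau pole below $600\,m_\phi$.

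3. **Compressed spectra.** Our bounds do not cover a mediator within 20% of the DM mass. Nor do they cover a flavour splitting below 15% when the DM is not the most strongly coupled flavour. In these regimes a partner can do the annihilating while $D_1$ is small. Equations (6) and (20) still apply, with the partner included in $\bar\sigma$, and give
$$
\frac{\sigma_0}{\bar\sigma}\le0.6\,\frac{25}{x_1}\,\frac{\hat m}{G^2}.
$$
This limits the share of the depletion that the DM's own annihilation can supply.

## 5 Conclusions

Flavour structure can remove the leading contact interaction of up-type Dirac DMFV dark matter on every target at once. It cannot remove the magnetic moment, which (15) ties to the annihilation cross section.

When the lightest flavour is the most strongly coupled, this gives $m_\chi>1.5$ TeV and $m_\phi>6.4$ TeV under the assumptions of Section 1.1. The corresponding limits in [4] range from a few hundred GeV to 1 TeV. Our bounds need no priors, and they cover the CP phases and asymmetric scenarios that were left open there. For the 15% splitting of [4] and a mediator above 1 TeV, every point with $D_{\max}^2\le5$ is excluded.

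The three bounds in (22) grow in inverse proportion to the experimental limit on the cross section. An improvement by a factor of about 2.3 would exclude Case I at every mass for $D_1^2\le4\pi$.

## Appendix A: Annihilation Cross Section

For $\chi_i(p)\,\bar\chi_j(p')\to q(k)\,\bar q'(k')$, exchange of $\phi$ gives

$$
\sigma v=\frac{3\beta\,|\lambda_{qi}|^2|\lambda_{q'j}|^2}{128\pi E_iE_j}\Big\langle\frac{d\,d'}{(M^2-t)^2}\Big\rangle .
$$

Here $\beta\le1$ is the phase-space factor, and the brackets denote an average over the centre-of-mass angle. The numerator contains $d=2p\cdot k=m_i^2+m_q^2-t$ and $d'=2p'\cdot k'=m_j^2+m_{q'}^2-t$.

Since $M^2\ge m_i^2+m_q^2$, the ratio $d/(M^2-t)$ is a positive concave function of $d$. It lies below its tangent at $t=\langle t\rangle$:

$$
\frac{d}{M^2-t}\le\frac{\langle d\rangle+\theta\,(\langle t\rangle-t)}{M^2-\langle t\rangle},\qquad
\theta=\frac{M^2-m_i^2-m_q^2}{M^2-\langle t\rangle}\in[0,1].
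$$

The same holds for $d'$, with a coefficient $\theta'$. Multiplying and averaging,

$$
\Big\langle\frac{d\,d'}{(M^2-t)^2}\Big\rangle\le\frac{\langle d\rangle\langle d'\rangle+\theta\theta'\,{\rm Var}(t)}{(M^2-\langle t\rangle)^2}\le\frac{\langle d\,d'\rangle}{(M^2-\langle t\rangle)^2}.
$$

For the denominator, $s\ge(m_i+m_j)^2$ implies

$$
-\langle t\rangle=\frac12\Big[s-m_i^2-m_j^2-m_q^2-m_{q'}^2+\frac{(m_i^2-m_j^2)(m_q^2-m_{q'}^2)}{s}\Big]\ge m^2-m_t^2 .
$$

For the numerator, we mark centre-of-mass quantities with a star and put $w=p\cdot p'$. Both $E_q^*E_{q'}^*$ and $k^{*2}$ are at most $s/4$, so

$$
\langle d\,d'\rangle=4\Big(E_i^*E_j^*E_q^*E_{q'}^*+\tfrac13p^{*2}k^{*2}\Big)\le\tfrac13\Big[4w^2+3(m_i^2+m_j^2)\,w+2m_i^2m_j^2\Big].
$$

Averaging over directions in the plasma frame replaces $w$ by $E_iE_j$, and $w^2$ by $E_i^2E_j^2+\mathbf p^2\mathbf p'^2/3$. To first order in $T$, the thermal averages of $E_i$ and $m_i^2/E_i$ are $m_i+\tfrac32T$ and $m_i-\tfrac32T$. Summing over $q$ and $q'$ gives

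$$
\langle\sigma_{ij}v\rangle\le\frac{3D_i^2D_j^2}{32\pi S^2}\Big(\frac{m_i+m_j}{2m}\Big)^2\Big(1+\frac{T}{m_i+m_j}\Big).
$$

Equation (7) follows from $(m_i+m_j)/2m\le(1+\Delta_i/2)(1+\Delta_j/2)$.

## Appendix B: LZ

The 90% CL limit on the spin-independent nucleon cross section from 4.2 tonne-years is $\sigma_{\rm SI}\le3\times10^{-47}\,{\rm cm^2}\,(m/{\rm TeV})$ at large mass ([13], quoted in this form in [18]). We use this for $m\ge400$ GeV. The limit rises with mass above its minimum at 40 GeV, so $\sigma_{\rm SI}\le1.2\times10^{-47}\,{\rm cm^2}$ between 100 and 400 GeV.

We treat a model as excluded if it predicts more accepted recoils than spin-independent scattering at this limit. This approximates the experiment's likelihood analysis. We take the acceptance to be flat from the 50% efficiency threshold of 5.4 keV up to 55 keV. The 248 keV candidate event [19] lies outside this window.

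The reference spectrum is $d\sigma/dE=m_AA^2F^2\sigma_{\rm SI}/(2\mu_N^2v^2)$, where $\mu_N$ is the DM–nucleon reduced mass. Dividing (18) by it and averaging over the reference events gives the condition

$$
\omega\,\mu_\chi^2\,C\,K\le\sigma_{\rm SI},\qquad
C=\frac{2\alpha\mu_N^2Z^2}{m_AA^2},\qquad
K=\Big\langle\frac{v^2}{E}\Big\rangle-\frac{(1+m_A/m)^2}{2m_A}.
$$

The average has weight $F^2(E)\,f(\mathbf v)\,\Theta(v-v_{\min})/v$, where $f$ is the halo velocity distribution.

At fixed $E$, the cut $v>v_{\min}$ can only raise the mean of $v^2$. The cut also multiplies the energy spectrum by a decreasing function, which can only raise the mean of $1/E$. Hence

$$
\Big\langle\frac{v^2}E\Big\rangle\ge\frac{\bar v^2}{\bar E},\qquad
\bar v^2=\frac{\langle v\rangle_f}{\langle1/v\rangle_f},\qquad
\bar E=\frac{\int F^2\,dE}{\int F^2\,dE/E}.
$$

The standard halo [20] has $v_0=238$ km/s, $v_{\rm esc}=544$ km/s and $v_E\simeq250$ km/s. Put $\eta=v_E/v_0$, $\xi=v_{\rm esc}/v_0$, $\delta=2e^{-\xi^2}/\sqrt\pi$ and $N={\rm erf}\,\xi-\xi\delta$. Then

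$$
\langle1/v\rangle_f=\frac{{\rm erf}\,\eta-\eta\delta}{Nv_E}=\frac1{287.6\ {\rm km/s}},
$$

$$
\langle v\rangle_f=\frac{v_0}N\Big[\Big(\eta+\frac1{2\eta}\Big){\rm erf}\,\eta+\frac{e^{-\eta^2}}{\sqrt\pi}-\delta\Big(1+\xi^2+\frac{\eta^2}3\Big)\Big]=353.7\ {\rm km/s}.
$$

In natural units, $\bar v^2=1.13\times10^{-6}$.

For xenon we use $Z=54$, $A=131.3$ and $m_A=122.3$ GeV. The Helm form factor [21] is $F=3j_1(qR)\,e^{-q^2\ell^2/2}/(qR)$, with $R=5.84$ fm and $\ell=0.9$ fm. At five points equally spaced in $\ln E$ it takes the following values.

| $E$ / keV | 5.4 | 9.65 | 17.2 | 30.8 | 55 |
|---|---|---|---|---|---|
| $F^2$ | 0.769 | 0.622 | 0.419 | 0.195 | 0.037 |

Simpson's rule gives $\bar E=14.0$ keV. Using only three points changes this by 1%, and extending the window to 100 keV changes it by about 2%.

For $m\ge400$ GeV we obtain $C\ge1.771\times10^{-5}$ GeV and $K\ge0.0737\ {\rm GeV}^{-1}$. This gives $\omega\mu_\chi^2\le5.9\times10^{-14}\ {\rm GeV}^{-2}\,(m/{\rm TeV})$.

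For $100\le m/{\rm GeV}\le400$ we obtain $C\ge1.746\times10^{-5}$ GeV and $K\ge0.0605\ {\rm GeV}^{-1}$. This gives $\omega\mu_\chi^2\le2.92\times10^{-14}\ {\rm GeV}^{-2}$. Together the two ranges give (19).
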